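\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Three-term polynomial progressions]{A short proof of Peluse's theorem on three-term polynomial progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peluse showed that, for linearly independent $P_1,P_2\in\Z[y]$ vanishing at $0$, a subset of $\F_q$ with no nontrivial progression $x,x+P_1(y),x+P_2(y)$ has density $\ll_{P_1,P_2}q^{-1/24}$ when the characteristic is large. We give a short proof whose only non-elementary input is the Weil bound in one variable. For polynomials of degree at most $d$ over any finite field of characteristic greater than $d$, it gives the density bound $3d^{2/3}q^{-1/15}$.
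\end{abstract}

\maketitle

\section{Introduction}

Let $P_1,P_2\in\Z[y]$ have zero constant term. By a theorem of Bergelson and Leibman~\cite{BL}, every set of integers of positive upper density contains a progression
\begin{equation}\label{prog}
x,\ x+P_1(y),\ x+P_2(y)
\end{equation}
with $y\neq0$. In finite fields, far sparser sets must contain one if $P_1$ and $P_2$ are linearly independent. Peluse~\cite{P1} proved this with a power saving whose exponent is the same for all such pairs. The purpose of this paper is to give a simple proof of her theorem, in the following slightly stronger form.

\begin{theorem}\label{density}
Let $\F_q$ have characteristic greater than $d$, and let $P_1,P_2\in\F_q[y]$ be linearly independent, of degree at most $d$, and with zero constant term. If $A\subset\F_q$ contains no progression~\eqref{prog} with $y\neq0$, then
\[
|A|\leq 3d^{2/3}q^{1-1/15}.
\]
\end{theorem}

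As in~\cite{P1}, this bound comes from a count of the progressions.

\begin{theorem}\label{count}
Let $\F_q$, $P_1$, and $P_2$ be as in Theorem~\ref{density}. For all $A,B,C\subset\F_q$, the number $T$ of pairs $(x,y)\in\F_q^2$ with $(x,x+P_1(y),x+P_2(y))\in A\times B\times C$ satisfies
\[
\left|T-\frac{|A||B||C|}{q}\right|\leq 3d\,(|A||B||C|)^{1/2}q^{1/2-1/10}.
\]
\end{theorem}

To deduce Theorem~\ref{density}, take $A=B=C$. Then $T=|A|$, so that $|A|^3/q\leq4d|A|^{3/2}q^{2/5}$, and hence $|A|\leq(4d)^{2/3}q^{14/15}$.

Theorems 1.1 and 1.2 of~\cite{P1} are the corresponding statements for fixed $P_1,P_2\in\Z[y]$ and large characteristic, with unspecified constants and with $1/24$ and $1/16$ in place of $1/15$ and $1/10$. They follow from the theorems above, because linearly independent integer polynomials remain so modulo every prime not dividing a fixed nonzero $2\times2$ minor of their coefficient matrix.

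The first result of this kind is due to Bourgain and Chang~\cite{BC}, who treated $x,x+y,x+y^2$ in $\F_p$ with the saving $1/10$ in the count. Lewko~\cite{Le} has recently obtained the saving $1/4$ for that progression. For general pairs, we know of three proofs that give a uniform exponent. Peluse's combines a dimension computation in sixteen variables with a character sum bound of Kowalski~\cite{Ko}, which rests on Deligne's theorem. Dong, Li, and Sawin~\cite{DLS} use Katz's bounds for singular exponential sums~\cite{Ka} to get the saving $1/8$, which we do not recover. Hong and Lim~\cite{HL} get the saving $1/10$ in prime fields, even for rational functions, and need exponential sums in only one variable. Peluse's later degree-lowering method~\cite{P2} also needs only such sums, but its exponent depends on the polynomials.

The work closest to ours is that of Hong and Lim, and we follow their outline. Three applications of Cauchy-Schwarz show that a function with small Fourier coefficients contributes little to the count, provided that a certain system of five equations in eight variables has $O(q^3)$ solutions. The few large Fourier coefficients are then handled one at a time by the Weil bound. The difficulty lies in counting the solutions. Hong and Lim use two Jacobian determinants to cut the solution set into five pieces. To estimate these, they pass to complex manifolds, compare analytic and algebraic dimension, transfer the result to large characteristic, and apply the Lang-Weil bound, with separate counts for the exceptional pieces.

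Our contribution is to replace all of this by a short count in $\F_q$ itself. We view the number of solutions as the second moment of the fiber sizes of a map $\Phi:\F_q^4\to\F_q^4$ over a hyperplane. The Jacobian determinant $J$ of $\Phi$ is essentially the first determinant of~\cite{HL}. Each fiber has at most $d^4$ points with $J\neq0$, by linear algebra. All of the points with $J=0$ are then handled at once, by evaluating one resultant at a zero or pole of $P_1'/P_2'$ (Lemma~\ref{singular}). No dimension theory is needed, and there is no division into cases according to the degrees of $P_1$ and $P_2$, as there is in~\cite{P1} and~\cite{DLS}. Because we never pass through characteristic zero, the constants are explicit and the coefficients of the polynomials play no role.

Section~\ref{cs} contains the Cauchy-Schwarz argument, and Section~\ref{fibers} bounds the fibers of $\Phi$. The two are combined with the Weil bound in Section~\ref{end}.

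\section{The Cauchy-Schwarz argument}\label{cs}

\subsection{Notation}

From now on, $\F_q$, $d$, $P_1$, and $P_2$ are as in Theorem~\ref{density}. The hypotheses force $d\geq2$, and they imply that
\begin{equation}\label{nonconst}
1\leq\deg(a_1P_1+a_2P_2)\leq d<\operatorname{char}\F_q
\end{equation}
for every nonzero $(a_1,a_2)\in\F_q^2$. In particular, the derivatives $P_1'$ and $P_2'$ are linearly independent.

The symbol $\E$ denotes an average, with variables ranging over $\F_q$ unless otherwise indicated. For $f:\F_q\to\C$ and an additive character $\psi$ of $\F_q$, put
\[
\|f\|_{L^2}^2:=\E_x|f(x)|^2,\qquad\hat f(\psi):=\E_xf(x)\ol{\psi(x)},\qquad\|\hat f\|_\infty:=\max_\psi|\hat f(\psi)|.
\]
Thus $f=\sum_\psi\hat f(\psi)\psi$ and $\|f\|_{L^2}^2=\sum_\psi|\hat f(\psi)|^2$. The trivial character is written $1$.

\subsection{The average $\Lambda$}

Given $f_0,f_1,f_2:\F_q\to\C$, let
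\[
\Lambda(f_0,f_1,f_2):=\E_{x,y}f_0(x)f_1(x+P_1(y))f_2(x+P_2(y)).
\]
Since $T=q^2\Lambda(1_A,1_B,1_C)$, Theorem~\ref{count} is the case of indicator functions in the next result.

\begin{theorem}\label{main}
For all $f_0,f_1,f_2:\F_q\to\C$,
\[
\Big|\Lambda(f_0,f_1,f_2)-\prod_{i=0}^2\E_xf_i(x)\Big|\leq3d\,q^{-1/10}\prod_{i=0}^2\|f_i\|_{L^2}.
\]
\end{theorem}

\subsection{Bounding $\Lambda$}

Define $\Phi:\F_q^4\to\F_q^4$ by
\[
\Phi(y):=\begin{pmatrix}
P_1(y_1)-P_1(y_2)\\
P_2(y_2)-P_2(y_3)\\
P_1(y_3)-P_1(y_4)\\
P_2(y_4)-P_2(y_1)
\end{pmatrix}.
\]
Write $\nu(h):=|\Phi^{-1}(h)|$, and let $H\subset\F_q^4$ be the hyperplane $h_1+h_2+h_3+h_4=0$. The following is a form of~\cite[Theorem 3.1]{HL}. The proof is shorter if Cauchy-Schwarz is applied before passing to Fourier coefficients.

\begin{proposition}\label{control}
If $\|f_i\|_{L^2}\leq1$ for $i=0,1,2$, then
\[
|\Lambda(f_0,f_1,f_2)|^8\leq\|\hat f_0\|_\infty^2\,\E_{h\in H}\nu(h)^2.
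\]
\end{proposition}

\begin{proof}
Let $M(u,v)$ be the sum of $f_0(x)$ over all $(x,y)\in\F_q^2$ with $x+P_1(y)=u$ and $x+P_2(y)=v$. Then $\Lambda:=\Lambda(f_0,f_1,f_2)$ equals $\E_{u,v}f_1(u)f_2(v)M(u,v)$. Cauchy-Schwarz in $u$ gives
\[
|\Lambda|^2\leq\E_{v,v'}f_2(v)\ol{f_2(v')}\,\E_uM(u,v)\ol{M(u,v')},
\]
and Cauchy-Schwarz in $(v,v')$ then gives
\begin{equation}\label{box}
|\Lambda|^4\leq\E_{u,u',v,v'}M(u,v)\ol{M(u,v')}M(u',v')\ol{M(u',v)}.
\end{equation}
Expand the four factors, in order, with variables $(x_1,y_1),\dots,(x_4,y_4)$. The constraints are
\begin{align*}
u&=x_1+P_1(y_1)=x_2+P_1(y_2),&v'&=x_2+P_2(y_2)=x_3+P_2(y_3),\\
u'&=x_3+P_1(y_3)=x_4+P_1(y_4),&v&=x_4+P_2(y_4)=x_1+P_2(y_1).
\end{align*}
Eliminating $u,u',v,v'$ leaves the single condition $\Phi(y)=\partial x$, where
\[
\partial x:=(x_2-x_1,\,x_3-x_2,\,x_4-x_3,\,x_1-x_4).
\]
So, with $F(x):=f_0(x_1)\ol{f_0(x_2)}f_0(x_3)\ol{f_0(x_4)}$, the inequality~\eqref{box} reads
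\[
|\Lambda|^4\leq\E_{x\in\F_q^4}\nu(\partial x)F(x).
\]

The vector $\partial x$ is uniformly distributed on $H$, and is unchanged when the same $t$ is added to every coordinate of $x$. We may therefore replace $F(x)$ by $\E_tF(x+(t,t,t,t))$. A third application of Cauchy-Schwarz yields
\[
|\Lambda|^8\leq\E_{h\in H}\nu(h)^2\cdot\E_{x\in\F_q^4}\big|\E_tF(x+(t,t,t,t))\big|^2.
\]
When the last square is expanded, the averages over $x_1,\dots,x_4$ separate, and the second factor becomes $\E_t|g(t)|^4$, where
\[
g(t):=\E_zf_0(z+t)\ol{f_0(z)}=\sum_\psi|\hat f_0(\psi)|^2\psi(t).
\]
As $|g|\leq1$, this factor is at most $\E_t|g(t)|^2=\sum_\psi|\hat f_0(\psi)|^4\leq\|\hat f_0\|_\infty^2$.
\end{proof}

\section{Fiber bounds}\label{fibers}

This section shows that the fibers of $\Phi$ over $H$ are bounded in mean square.

\begin{proposition}\label{moment}
We have $\E_{h\in H}\nu(h)^2\leq4d^6$.
\end{proposition}

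\subsection{Preliminaries}

We use two standard facts about zeros of polynomials. The first is the Schwartz-Zippel bound: a nonzero polynomial of degree at most $k$ in $n$ variables has at most $kq^{n-1}$ zeros in $\F_q^n$~\cite[Theorem 6.13]{LN}. The second is B\'ezout's inequality for nonsingular solutions, which is known to have elementary proofs; see Wooley~\cite{Wo} and the exposition~\cite{BSVX}. For completeness we include a proof by counting monomials, for which we claim no novelty.

\begin{lemma}\label{bezout}
Let $G_1,\dots,G_n\in\F_q[y_1,\dots,y_n]$ have degree at most $d$. Then they have at most $d^n$ common zeros in $\F_q^n$ at which $\det(\partial G_i/\partial y_j)\neq0$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_k$ be these zeros. Choose polynomials $L_1,\dots,L_k$, of degree at most $\ell$ say, with $L_i(w_i)=1$ and $L_i(w_j)=0$ for $j\neq i$. We claim that the linear map
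\begin{equation}\label{linear}
(Q_1,\dots,Q_k)\mapsto\sum_{i=1}^kL_i\cdot Q_i(G_1,\dots,G_n),
\end{equation}
defined on $k$-tuples of polynomials in $n$ variables, is injective. Given a nonzero tuple, let $s$ be the least degree of a monomial occurring in any $Q_i$, and suppose that such a monomial occurs in $Q_j$. The Jacobian matrix is invertible at $w_j$, so there are affine coordinates $z_1,\dots,z_n$ centered at $w_j$ in which each $G_i$ equals $z_i$ plus terms of higher degree. In these coordinates, the degree $s$ part of the sum in~\eqref{linear} is the degree $s$ part of $Q_j(z)$, which is nonzero. This proves the claim.

Restricting~\eqref{linear} to polynomials $Q_i$ of degree at most $m$, we obtain
\[
k\binom{m+n}{n}\leq\binom{dm+\ell+n}{n}.
\]
Letting $m\to\infty$ gives $k\leq d^n$.
\end{proof}

\subsection{Bounding the fibers of $\Phi$}

Put $R:=P_1-P_2$, which is nonconstant by~\eqref{nonconst}. Adding the coordinates of $\Phi$ shows that
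\[
V:=\Phi^{-1}(H)=\{y\in\F_q^4:R(y_1)-R(y_2)+R(y_3)-R(y_4)=0\}.
\]
Any three coordinates of a point of $V$ leave at most $d$ choices for the fourth, so $|V|\leq dq^3$. The Jacobian matrix of $\Phi$ is
\[
\begin{pmatrix}
P_1'(y_1)&-P_1'(y_2)&0&0\\
0&P_2'(y_2)&-P_2'(y_3)&0\\
0&0&P_1'(y_3)&-P_1'(y_4)\\
-P_2'(y_1)&0&0&P_2'(y_4)
\end{pmatrix},
\]
and its determinant is
\[
J(y)=P_1'(y_1)P_2'(y_2)P_1'(y_3)P_2'(y_4)-P_2'(y_1)P_1'(y_2)P_2'(y_3)P_1'(y_4).
\]
Thus $V$ is defined by an additive relation among values of $R$, whereas $J=0$ is a multiplicative relation among values of $P_1'/P_2'$. A zero or pole of $P_1'/P_2'$ is enough to tell the two apart.

\begin{lemma}\label{singular}
The determinant $J$ vanishes at no more than $4d^2(d-1)q^2$ points of $V$.
\end{lemma}

\begin{proof}
Write $P_1'=DU$ and $P_2'=DW$ with $D,U,W\in\F_q[y]$ and $U,W$ coprime. Let $e:=\deg D$ and $m:=\max(\deg U,\deg W)$, so that $e+m\leq d-1$. Then $J=D(y_1)\cdots D(y_4)J_0$, where
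\[
J_0(y):=U(y_1)W(y_2)U(y_3)W(y_4)-W(y_1)U(y_2)W(y_3)U(y_4).
\]
At most $4edq^2$ points of $V$ have a coordinate that is a root of $D$. It therefore suffices to show that $J_0$ has at most $4md^2q^2$ zeros in $V$.

Let $r:=\deg R$. For $y_1,y_2,y_3\in\ol\F_q$, let $t_1,\dots,t_r\in\ol\F_q$ be the solutions, with multiplicity, of $R(t)=R(y_1)-R(y_2)+R(y_3)$, and form the resultant
\[
N(y_1,y_2,y_3):=\prod_{j=1}^rJ_0(y_1,y_2,y_3,t_j).
\]
The $k$th elementary symmetric function of the $t_j$ is constant for $k<r$, and is a polynomial of degree $r$ in $y_1,y_2,y_3$ for $k=r$. By the fundamental theorem on symmetric polynomials, $N$ is thus a polynomial over $\F_q$ of degree at most $r\deg J_0\leq4md$.

We check that $N\neq0$. Since $P_1'$ and $P_2'$ are linearly independent, $U$ and $W$ are nonzero and not both constant. Exchanging them only changes the sign of $J_0$, so we may assume that $U$ has a root $\alpha\in\ol\F_q$. Then $W(\alpha)\neq0$, and
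\[
N(\alpha,y_2,y_3)=\big(-W(\alpha)U(y_2)W(y_3)\big)^r\prod_{j=1}^rU(t_j).
\]
Fix $y_2\in\ol\F_q$ with $U(y_2)\neq0$. The right-hand side can vanish only if $W(y_3)=0$, or if $R(\alpha)-R(y_2)+R(y_3)=R(\beta)$ for some root $\beta$ of $U$. These conditions hold for only finitely many $y_3\in\ol\F_q$, so $N\neq0$.

If $y\in V$ and $J_0(y)=0$, then $y_4$ is one of the $t_j$, and hence $N(y_1,y_2,y_3)=0$. The Schwartz-Zippel bound leaves at most $4mdq^2$ choices for $(y_1,y_2,y_3)$, and each extends to at most $d$ points of $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moment}]
Let $\sigma(h)$ be the number of zeros of $J$ in $\Phi^{-1}(h)$. Lemma~\ref{bezout}, applied to the coordinates of $\Phi-h$, gives $\nu(h)\leq d^4+\sigma(h)$. We also have $\nu(h)\leq d^3q$, since once $y_1$ is chosen, the equation $\Phi(y)=h$ leaves at most $d$ choices for each of $y_2,y_3,y_4$ in turn. Hence
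\[
\nu(h)^2\leq d^4\nu(h)+d^3q\,\sigma(h).
\]
Summing over the $q^3$ points of $H$ and using Lemma~\ref{singular}, we find that
\[
\sum_{h\in H}\nu(h)^2\leq d^4\cdot dq^3+d^3q\cdot4d^2(d-1)q^2\leq4d^6q^3.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

The remaining ingredient is the Weil bound (\cite{We}; see~\cite[Theorem 5.38]{LN}). It states that if $\chi$ is a nontrivial additive character of $\F_q$, and $G\in\F_q[y]$ has degree $n\geq1$ coprime to $q$, then
\[
|\E_y\chi(G(y))|\leq(n-1)q^{-1/2}.
\]
Every additive character has the form $x\mapsto\chi(ax)$ with $a\in\F_q$. By~\eqref{nonconst}, it follows that
\begin{equation}\label{weil}
|\E_y\psi_1(P_1(y))\psi_2(P_2(y))|\leq dq^{-1/2}\qquad\text{whenever }(\psi_1,\psi_2)\neq(1,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By homogeneity, we may assume that $\|f_i\|_{L^2}=1$ for each $i$. Let $S$ consist of the trivial character together with all $\psi$ for which $|\hat f_0(\psi)|>q^{-2/5}$, and write
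\[
f_0=f+\sum_{\psi\in S}\hat f_0(\psi)\psi.
\]
Then $\|f\|_{L^2}\leq1$ and $\|\hat f\|_\infty\leq q^{-2/5}$. Since $4d^6\leq d^8$, Propositions~\ref{control} and~\ref{moment} give
\begin{equation}\label{small}
|\Lambda(f,f_1,f_2)|\leq dq^{-1/10}.
\end{equation}

For a single character $\psi$, expanding $f_1$ and $f_2$ into characters and averaging over $x$ gives
\[
\Lambda(\psi,f_1,f_2)=\sum_{\psi_1\psi_2=\ol\psi}\hat f_1(\psi_1)\hat f_2(\psi_2)\,\E_y\psi_1(P_1(y))\psi_2(P_2(y)).
\]
The term $\psi_1=\psi_2=1$ is present exactly when $\psi=1$, and it equals $\hat f_1(1)\hat f_2(1)$. By~\eqref{weil} and Cauchy-Schwarz, the other terms have total size at most $dq^{-1/2}$. Moreover,
\[
\sum_{\psi\in S}|\hat f_0(\psi)|\leq1+q^{2/5}\sum_\psi|\hat f_0(\psi)|^2\leq2q^{2/5}.
\]
Consequently,
\[
\Big|\sum_{\psi\in S}\hat f_0(\psi)\Lambda(\psi,f_1,f_2)-\hat f_0(1)\hat f_1(1)\hat f_2(1)\Big|\leq2dq^{-1/10}.
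\]
As $\hat f_i(1)=\E_xf_i(x)$, adding~\eqref{small} completes the proof.
\end{proof}

\end{document}
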